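\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
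\DeclareMathOperator{\rk}{rk}

\title[Global superintegrability on graph connections]
{Global superintegrability of quantum spin systems on graph connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Reshetikhin and Stokman attached a quantum spin system to a finite graph, a compact
Lie group $G$, a gauge group and an irreducible spin representation. For simply
connected $G$ and closed connected local gauge groups they proved that the quantum
integrals act irreducibly on each joint eigenspace of the Hamiltonians.

We extend this to all connected compact $G$ and all gauge groups, and we prove
superintegrability at the level of the algebras themselves. The Gelfand-Kirillov
dimensions of the Hamiltonians and the integrals add up to that of the observables,
and every conserved observable is an integral divided by a Hamiltonian. If $G$ is
semisimple and all vertices have valence at least three, then the Hamiltonians and the
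integrals are exactly each other's centralisers, and we determine all spin
representations for which the system is superintegrable. Examples show that both
centraliser identities can fail for other graphs.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}\label{1-1}
Fix a finite connected oriented graph $\Gamma=(V,E,s,t)$ with $E\neq\emptyset$, and a
connected compact Lie group $G$. The group $G^V$ acts on the space $G^E$ of graph
connections by
\[
(k\cdot g)_e=k_{s(e)}g_ek_{t(e)}^{-1}.
\]
As gauge group we allow any subgroup $\K\subseteq G^V$. It need not be closed,
connected, or a product of local gauge groups.

Let $\cR$ be the algebra of representative functions on $G^E$ and let
$\sigma:\K\to\textup{GL}(S)$ be a finite dimensional representation. The space of
{\it spin graph functions} is
\[
\cH=\cH(S):=(\cR\otimes S)^{\K}.
\]
We assume throughout that $\cH\neq 0$. The values of the spin graph functions span a
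subspace $S'\subseteq S$, on which $\sigma$ extends to a continuous representation of
the closure $\overline{\K}$ (see \S\ref{3-1}).

\subsection{}\label{1-2}
Write $\cD$ for the algebra of algebraic differential operators on $G^E$, $\cU$ for the
subalgebra generated by the left and the right invariant vector fields, and $\cZ$ for
the subalgebra of biinvariant operators. The images of
$\cZ\subseteq\cU^\K\subseteq\cD^\K$ in $\End(\cH)$ are denoted by
\[
I\subseteq J\subseteq A.
\]
These are the quantum Hamiltonians, integrals and observables of the quantum spin
system of Reshetikhin and Stokman \cite{RS}.

The Peter-Weyl decomposition $\cR=\bigoplus_{\lambda\in P^+}\cR^\lambda$, with $P^+$
the set of dominant weights of $G^E$, splits $\cH$ into the joint $I$-eigenspaces
$\cH_\lambda:=(\cR^\lambda\otimes S)^\K$. The system is called {\it superintegrable} if
every nonzero $\cH_\lambda$ is an irreducible $J$-module, and {\it integrable} if
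moreover $I=J$.

\subsection{}\label{1-3}
The main theorem of \cite{RS} establishes superintegrability when $G$ is simply
connected, $\K=\prod_vK_v$ with each $K_v$ closed and connected, and $\sigma$ is
irreducible. It follows that $J$ agrees with the centraliser $C_A(I)$, and $I$ with
$C_A(J)$, after restriction to any single eigenspace \cite[\S 2.6]{RS}.

Two global questions remain. The first is whether $I$, $J$ and $A$ obey the dimension
count $k+(2n-k)=2n$ which underlies classical superintegrability \cite{Ne}. The second
is whether $J=C_A(I)$ and $I=C_A(J)$ hold as identities of algebras. The last identity
is the main requirement in Reshetikhin's notion of the core structure of a degenerate
quantum integrable system \cite{Re}.

\subsection{}\label{1-4}
Fix a Weyl group invariant Euclidean norm on the weights, and put
\[
d:=\dim\bigl(G^E/\overline{\K}\bigr),\qquad
\Lambda_0:=\{\lambda\in P^+\,|\,(\cR^\lambda)^\K\neq0\},\qquad
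r:=\dim\textup{span}(\Lambda_0).
\]
Our first result has no hypotheses on $\Gamma$, $G$ and $\K$ beyond those of
\S\ref{1-1}.

\begin{thm}\hfill
\begin{enumerate}
\item[\textup{(a)}] If $\sigma$ is irreducible, then the system is superintegrable.
More precisely, every element of $\bigoplus_{|\lambda|\leq n}\End(\cH_\lambda)$ is the
restriction of a quantum integral of order at most $2cn$, where $c$ depends only on
$G^E$ and the norm.
\item[\textup{(b)}] The Gelfand-Kirillov dimensions are
\[
\GK I=r,\qquad \GK J=\GK C_A(I)=2d-r,\qquad \GK A=2d.
\]
In particular, $\GK I+\GK J=\GK A$.
\item[\textup{(c)}] The non-zero-divisors of $I$ act injectively on $C_A(I)$, and for
each $a\in C_A(I)$ there is a non-zero-divisor $z\in I$ with $za\in J$. The algebra
$C_A(J)$ is a finitely generated $I$-module.
\end{enumerate}
\end{thm}

\subsection{}\label{1-5}
Our second result gives the exact identities, again for every gauge group. A loop
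contributes two to the valence of its vertex.

\begin{thm}
Suppose that $G$ is semisimple and that every vertex of $\Gamma$ has valence at least
three.
\begin{enumerate}
\item[\textup{(a)}] $C_A(I)=J$, and the map $\cZ\to I$ is an isomorphism.
\item[\textup{(b)}] If $\sigma$ is irreducible, then $C_A(J)=I$ and the centre of $A$
is $\C$.
\item[\textup{(c)}] Write $S'=S_1\oplus\cdots\oplus S_m$ with the $S_i$ irreducible.
The system is superintegrable if and only if $\overline{\K}\cap Z(G)^V$ acts on
$S_1,\ldots,S_m$ by pairwise distinct characters.
\end{enumerate}
\end{thm}

\subsection{}\label{1-6}
By Theorem \ref{1-5}(b), $I\subseteq J\subseteq A$ is a core structure in the sense of
\cite{Re}. In \S\ref{6-8} we prove the same for the spin Calogero-Moser system, whose
graph is a single loop.

Some condition on $\Gamma$ is needed. In \S\ref{5-3} and \S\ref{5-4} we give systems
satisfying all hypotheses of \cite{RS} for which $C_A(J)\neq I$, respectively
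$C_A(I)\neq J$. So neither half of Theorem \ref{1-4}(c) can be replaced by an equality.
We do not classify the systems with vertices of valence one or two for which the exact
identities hold.

\subsection{}\label{1-7}
The closest earlier work is \cite{RS,Re}. Irreducibility of multiplicity spaces for
compact groups is a classical consequence of the density theorem, see for instance the
introduction of \cite{Ki}. The qualitative part of Theorem \ref{1-4}(a) is an
application of this. What we add to it is the bound on the order, which drives the
proof of part (b).

In classical mechanics, the dimension count for biquotients of compact groups is due to
Bolsinov and Jovanovi\'c \cite{BJ}. Feh\'er \cite{Fe} recently derived such counts from
torus actions, and the singular strata of classical spin Calogero-Moser systems are
treated in \cite{CJRX,MZ}. Theorem \ref{1-4}(b) is a quantum counterpart of the count
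in \cite{BJ}, with arbitrary spin.

For differential operators on a smooth variety with a reductive group action,
commutant theorems go back to Knop \cite{Kn}. They are the model for our statements on
centralisers, which concern operators on the usually singular quotient $G^E/\K$.
Kitagawa \cite{Ki} relates bounded multiplicities to finiteness properties of
centraliser algebras; this is close to the case $d=r$ below. We also use Popov's
contraction \cite{Po}, the reduction of symbols modulo a moment map as in Schwarz
\cite{Sc}, and the count of infinitesimal stabilisers familiar from the good and very
good stacks of Beilinson and Drinfeld \cite{BD}.

\subsection{}\label{1-8}
The paper is organised as follows.

{\it Section \ref{2}} contains two results on $\cU$ that do not involve the gauge group:
a density theorem with control of the order, and a description of the diagonal part of
a differential operator.

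{\it Section \ref{3}} determines how the dimensions of the eigenspaces grow.

{\it Section \ref{4}} studies the complex varieties that carry the symbols of
observables and integrals, under the hypotheses of Theorem \ref{1-5}.

{\it Section \ref{5}} discusses examples, and {\it Section \ref{6}} contains the proofs
of the two theorems.

\vspace{.5cm}
\noindent
{\bf Conventions:} The complexified Lie algebra of $G$ is $\fg$. We put
$\LL:=G^E\times G^E$ and $\fl:=\fg^E\oplus\fg^E$. The gauge action factors through the
two-sided action of $\LL$ on $G^E$. The standard filtration of an enveloping algebra is
written $U_n$. We write $f(n)\lesssim h(n)$ if $f(n)\leq Ch(n)$ for some constant $C$
and all large $n$, and $f\asymp h$ if $f\lesssim h\lesssim f$. For an algebra $B$,
$\GK B$ is the supremum of $\limsup_n\log(\dim Y^n)/\log n$ over the finite dimensional
subspaces $Y\subseteq B$ containing $1$.

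Two facts on locally finite continuous actions of a compact group are used freely.
Taking invariants is exact, by averaging. For a finitely generated commutative algebra,
the invariants are finitely generated and each module of covariants is finitely
generated over them (Hilbert's theorem).

\section{Invariant differential operators}\label{2}
In this section we study the action of $\cU$ on many Peter-Weyl components at once.

\subsection{}\label{2-1}
Let $F_\lambda$ be the irreducible $G^E$-module of highest weight $\lambda$, so that
$\cR^\lambda\simeq F_\lambda^*\otimes F_\lambda$ is an irreducible $\LL$-module. The
algebra $\cR$ is a finitely generated domain. The subspaces
$\cR_n:=\bigoplus_{|\lambda|\leq n}\cR^\lambda$ satisfy
$\cR_m\cR_n\subseteq\cR_{m+n}$, because the weights of $F_\lambda$ have norm at most
$|\lambda|$.

We have $\cD=\cR\cdot U(\fg^E)$, with $U(\fg^E)$ acting by left invariant operators.
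The algebra $\cU$ is the image of $U(\fl)$, and $\cZ=\cD^{\LL}$ is the image of its
centre. An element $z\in\cZ$ acts on $\cR^\lambda$ by a scalar $z(\lambda)$. Let $\fh$
be the Cartan subalgebra of $\fg^E$. By Harish-Chandra's theorem, $\cZ$ is in this way
the algebra of polynomials on $\fh^*$ invariant under the shifted Weyl group action.
In particular, $\cZ$ separates the points of $P^+$ and $\C[\fh^*]$ is a finitely
generated $\cZ$-module.

\subsection{}\label{2-2}
We start with a bound on orders of vanishing.
\begin{lem}
There is an integer $c\geq1$ with the following property. If $f\in\cR_n$ and all
derivatives of $f$ of order at most $cn$ vanish at some point, then $f=0$.
\end{lem}
\begin{proof}
The Lie algebra of each maximal torus is spanned by its integral lattice. Hence the
real Lie algebra of $G^E$ has a basis $X_1,\ldots,X_\delta$ with $\exp(2\pi X_i)=1$.
Let $g$ be the given point and consider
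\[
\varphi(t):=f\bigl(g\exp(t_1X_1)\cdots\exp(t_\delta X_\delta)\bigr).
\]
This is a trigonometric polynomial. Its frequencies in $t_i$ are integers of absolute
value at most $c_in$, for a positive integer $c_i$ depending only on $X_i$. By
Vandermonde's determinant, $\varphi$ is determined by the derivatives
$\partial^\alpha\varphi(0)$ with $\alpha_i\leq 2c_in$ for all $i$. For $c:=2\sum_ic_i$
we get $\varphi=0$. Then $f$ vanishes near $g$, and $f=0$ by analyticity.
\end{proof}

\subsection{}\label{2-3}
Dualising gives an effective density theorem.
\begin{prop}
The map $U_{2cn}(\fl)\to\bigoplus_{|\lambda|\leq n}\End(\cR^\lambda)$ is surjective.
\end{prop}
\begin{proof}
The dual of $\bigoplus_{|\lambda|\leq n}\End(F_\lambda)$ is $\cR_n$. An element of
$\cR_n$ annihilates the image of $U_{cn}(\fg^E)$ exactly when its derivatives of order
at most $cn$ vanish at the identity. By Lemma \ref{2-2}, $U_{cn}(\fg^E)$ therefore maps
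onto $\bigoplus_{|\lambda|\leq n}\End(F_\lambda)$. The same holds with $F_\lambda^*$ in
place of $F_\lambda$. Take the tensor product of the two maps and project to the
diagonal summands.
\end{proof}

\subsection{}\label{2-4}
For $D\in\cD$, let $D_\lambda\in\End(\cR^\lambda)$ be the restriction of $D$ to
$\cR^\lambda$ followed by the projection onto $\cR^\lambda$. The next result says that
$D_\lambda$ depends rationally on $\lambda$, along any set of weights.
\begin{prop}
Let $\Lambda\subseteq P^+$ be nonempty, and let $\cZ_\Lambda$ be the algebra of
restrictions of elements of $\cZ$ to $\Lambda$. For every $D\in\cD$ there are $u\in\cU$
and a non-zero-divisor $z\in\cZ_\Lambda$ such that $z(\lambda)D_\lambda=u_\lambda$ for
all $\lambda\in\Lambda$.
\end{prop}
\begin{proof}
Let $F\subseteq\cD$ be a finite dimensional $\LL$-submodule containing $D$, and let
$\phi:F\to\cD$ be the inclusion. Choose an orthonormal basis $\{v_i\}$ of $F$ for an
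invariant inner product. Let $\dagger$ denote the adjoint for the $L^2$-product on
$G^E$; it preserves $\cU$. The space
$\mathcal{E}_\lambda:=\Hom_\LL(F,\End(\cR^\lambda))$ has the positive definite form
\[
\langle\alpha,\beta\rangle_\lambda:=
\frac{1}{\dim\cR^\lambda}\sum_i\textup{Tr}\bigl(\alpha(v_i)^\dagger\beta(v_i)\bigr).
\]
For $\psi\in\Hom_\LL(F,\cU)$ and $\psi'\in\Hom_\LL(F,\cD)$ the operator
$(\psi,\psi'):=\sum_i\psi(v_i)^\dagger\psi'(v_i)$ is $\LL$-invariant, so it lies in
$\cZ$. Since $\cU$ preserves every Peter-Weyl component,
\[
(\psi,\psi')(\lambda)=\langle\psi_\lambda,\psi'_\lambda\rangle_\lambda.
\]

By Hilbert's theorem applied to $\gr U(\fl)$, the $\cZ$-module $\Hom_\LL(F,\cU)$ has
finitely many generators $\psi_1,\ldots,\psi_k$. By Proposition \ref{2-3} the
$\psi_{j,\lambda}$ span $\mathcal{E}_\lambda$, for every $\lambda$. Form the matrix
$Q:=((\psi_i,\psi_j))_{i,j}$ and the vector $y:=((\psi_i,\phi))_i$ over $\cZ_\Lambda$.
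As $\phi_\lambda\in\mathcal{E}_\lambda$, the system $Q(\lambda)x=y(\lambda)$ is
solvable for each $\lambda\in\Lambda$.

The algebra $\cZ_\Lambda$ is reduced and finitely generated, and $\Lambda$ is dense in
its spectrum. So $Q$ and the augmented matrix $(Q\,|\,y)$ have the same generic rank on
each irreducible component. Hence $Qx=y$ is solvable over the total ring of fractions
of $\cZ_\Lambda$, which is the product of the function fields of the components.
Clearing denominators gives $Qx=zy$ with $x\in\cZ_\Lambda^k$ and $z$ a
non-zero-divisor.

For $\lambda\in\Lambda$ the vector
$z(\lambda)\phi_\lambda-\sum_jx_j(\lambda)\psi_{j,\lambda}$ is now orthogonal to a
spanning set of $\mathcal{E}_\lambda$, hence zero. Lift the $x_j$ to $\cZ$ and take
$u:=\sum_jx_j\psi_j(D)$.
\end{proof}

\section{Growth of spin graph functions}\label{3}
In this section we estimate the multiplicities $m_\lambda:=\dim\cH_\lambda$. We write
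$\Lambda:=\{\lambda\,|\,m_\lambda\neq0\}$ and
$\cH_{\leq n}:=\bigoplus_{|\lambda|\leq n}\cH_\lambda$.

\subsection{}\label{3-1}
An element $f\in\cH_\lambda$ is a $\K$-linear map $(\cR^\lambda)^*\to S$, and its image
is the span of the values of $f$. So $S'$ is the quotient of a finite dimensional
continuous $G^V$-module by a $\K$-stable subspace. This subspace is also
$\overline{\K}$-stable, hence $S'$ is a continuous $\overline{\K}$-module. By
continuity, replacing $(\K,S)$ by $(\overline{\K},S')$ changes none of $\cH$, $I$, $J$,
$A$ and $\Lambda_0$. If $\sigma$ is irreducible, then $S'=S$.

{\it From now on we assume that $\K$ is closed, $\sigma$ is continuous and $S=S'$.}
Then $S=\bigoplus_iS_i$ with the $S_i$ irreducible, and $\cH=\bigoplus_i\cH(S_i)$ is a
sum of nonzero $A$-stable subspaces. The complexified Lie algebra of $\K$ is denoted by
$\fk$.

\subsection{}\label{3-2}
A principal $\K$-orbit in $G^E$ has codimension $d$. By the slice theorem, each covector
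conormal to it is the differential of a smooth invariant function. Since $\cR$ is dense
in $C^\infty(G^E)$, averaging shows that this function can be taken in $\cR^\K$. In
particular there are real valued $b_1,\ldots,b_d\in\cR^\K$ whose differentials are
independent at some point. They are algebraically independent.

\begin{lem}
$\dim\cH_{\leq n}\asymp n^d$.
\end{lem}
\begin{proof}
For $0\neq f\in\cH$ the functions $b_1^{\alpha_1}\cdots b_d^{\alpha_d}f$ are linearly
independent. This gives the lower bound.

For the upper bound, take a $d$-dimensional submanifold $\Sigma$ meeting a principal
orbit transversally at $g$. The action map $\K\times\Sigma\to G^E$ is a submersion at
$(1,g)$, and $f(k\cdot x)=\sigma(k)f(x)$ for $f\in\cH$. So if the $cn$-jet of
$f|_\Sigma$ at $g$ vanishes, then the $cn$-jet of $f$ at $g$ vanishes. For
$f\in\cH_{\leq n}$ this forces $f=0$, by Lemma \ref{2-2}. Thus
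$\dim\cH_{\leq n}\leq\binom{cn+d}{d}\dim S$.
\end{proof}

\subsection{}\label{3-3}
For $b\in\cR^\mu$ and $f\in\cR^\lambda$, all components of $bf$ have weight at most
$\lambda+\mu$ in the dominance order. Let $b*f$ be the component in
$\cR^{\lambda+\mu}$. This defines a commutative, associative, $P^+$-graded and
$\LL$-equivariant product on $\cR$, the contraction of \cite{Po}. On
$\cR^\mu\otimes\cR^\lambda$ it is a nonzero multiple of the Cartan projection of
$\LL$-modules. By the Borel-Weil theorem this projection is multiplication of sections
of line bundles on an irreducible variety. Hence $b*f\neq0$ for nonzero homogeneous $b$
and $f$.

The monoid $P^+$ is finitely generated, so the algebra $(\cR,*)$ is too. By Hilbert's
theorem $(\cR^\K,*)$ is finitely generated and $\cH$ is a finitely generated module
over it. It follows that $\Lambda_0$ is a finitely generated monoid, that
\begin{equation}\label{support}
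\Lambda=(\nu_1+\Lambda_0)\cup\cdots\cup(\nu_k+\Lambda_0)
\end{equation}
for suitable $\nu_i\in\Lambda$, and that $m_{\lambda+\mu}\geq m_\lambda$ for all
$\mu\in\Lambda_0$.

\subsection{}\label{3-4}
We can now estimate the degeneracy of the spectrum.
\begin{prop}
We have $\max_{|\lambda|\leq n}m_\lambda\asymp n^{d-r}$ and
$\sum_{|\lambda|\leq n}m_\lambda^2\asymp n^{2d-r}$.
\end{prop}
\begin{proof}
By \S\ref{3-3}, both $\Lambda_0$ and $\Lambda$ have $\asymp n^r$ elements of norm at
most $n$. For $|\lambda|\leq n$ we have
\[
m_\lambda\cdot\#\{\mu\in\Lambda_0\,|\,|\mu|\leq n\}\leq
\sum_{\mu\in\Lambda_0,\,|\mu|\leq n}m_{\lambda+\mu}\leq\dim\cH_{\leq 2n}.
\]
With Lemma \ref{3-2} this gives $\max m_\lambda\lesssim n^{d-r}$, and then
$\sum m_\lambda^2\lesssim n^{d-r}n^d$. Conversely, the sum
$\sum_{|\lambda|\leq n}m_\lambda\asymp n^d$ has $\asymp n^r$ nonzero terms. The two lower
bounds follow from the pigeonhole principle and the Cauchy-Schwarz inequality.
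\end{proof}

\subsection{}\label{3-5}
Say that $a\in A$ has order at most $n$ if it is the image of a differential operator of
order at most $n$. All $(n+1)$-fold commutators of $a$ with elements of $\cR^\K$ then
vanish. By \S\ref{2-1}, $a$ lies in $C_A(I)$ exactly when it preserves every
$\cH_\lambda$.

\begin{lem}
If $a\in C_A(I)$ has order at most $n$, then all $(n+1)$-fold commutators of $a$ with
the operators $f\mapsto b*f$ \textup{(}$b\in\cR^\K$\textup{)} vanish on $\cH$.
\end{lem}
\begin{proof}
Take homogeneous invariants of weights $\mu_0,\ldots,\mu_n$, and apply the iterated
commutator for the ordinary product to $f\in\cH_\lambda$. The result is zero. Since $a$
preserves weights, its component of weight $\lambda+\mu_0+\cdots+\mu_n$ is the iterated
commutator for $*$, applied to $f$.
\end{proof}

\section{Moment maps on graph connections}\label{4}
Throughout this section $G$ is semisimple and each vertex $v$ has valence $k_v\geq3$. In
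particular $\#E-\#V\geq1$. We prove the geometric statements behind Theorem \ref{1-5}.

\subsection{}\label{4-1}
Let $\GG$ be the complexification of $G$ and $\chi:\fg\to\fc:=\fg/\!/\GG$ the adjoint
quotient. Identify $\fg$ with $\fg^*$ by the Killing form. We write elements of $\fl$
as $w=(x_e,y_e)_{e\in E}$, with $x_e$ attached to the half-edge at $s(e)$ and $y_e$ to
the half-edge at $t(e)$. Then $\fk\subseteq\fg^V\subseteq\fl$, where $\fg^V$ is embedded
diagonally at each vertex. We have
\[
T^*\GG^E=\{(g,w)\in\GG^E\times\fl\,|\,x_e=-\Ad(g_e)y_e\ \textup{ for all } e\in E\},
\]
and the symbol of the vector field $\xi\in\fl$ is the function $(\xi,w)$.

Let $M\subseteq T^*\GG^E$ be the closed subscheme defined by $w\perp\fk$. Let
$N\subseteq\fl$ be the closed subscheme defined by $w\perp\fk$ and
$\chi(-x_e)=\chi(y_e)$ for $e\in E$. There are morphisms
\[
M\overset{p}{\longrightarrow}N\overset{q}{\longrightarrow}\fc^E,\qquad
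p(g,w)=w,\quad q(w)=(\chi(y_e))_{e\in E}.
\]
Let $N_{\textup{reg}}\subseteq N$ be the open set where all $x_e,y_e$ are regular. Put
$\delta:=\dim G^E$, $\ell:=\dim\fc^E$ and $\kappa:=\dim\fk$.

\subsection{}\label{4-2}
We recall three standard results.
\begin{enumerate}
\item[(i)] (Kostant \cite{Ko}.) The regular elements in a fibre of $\chi$ form one
orbit. If $y$ is regular, then $\chi$ is smooth at $y$, the gradients at $y$ of the
invariant polynomials span the centraliser $\fg_y$, and the centraliser of $y$ in $\GG$
is $Z(G)\exp(\fg_y)$.
\item[(ii)] (Steinberg \cite{St}.) The Borel subalgebras containing $\xi\in\fg$ form a
variety of dimension $\frac12(\dim\fg_\xi-\rk\fg)$.
\item[(iii)] (Borho and Kraft \cite{BK}.) The Lie algebra $\fg$ is a finite union of
irreducible {\it decomposition classes} $C=\GG\cdot(\mathfrak{z}^\circ+\xi_0)$. Here
$\mathfrak{z}$ is the centre of a Levi subalgebra $\mathfrak{m}$,
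$\mathfrak{z}^\circ\subseteq\mathfrak{z}$ is the set of elements with centraliser
$\mathfrak{m}$, and $\xi_0\in\mathfrak{m}$ is nilpotent. All orbits in $C$ have the same
dimension $o(C)$, and $\dim C=o(C)+\zeta(C)$ with $\zeta(C):=\dim\mathfrak{z}$.
\end{enumerate}
The number $o(C)$ is twice the number of positive roots outside $\mathfrak{m}$, plus the
dimension of the orbit of $\xi_0$ in $\mathfrak{m}$. For standard $\mathfrak{m}$, exactly
$\zeta(C)$ simple roots lie outside $\mathfrak{m}$. Hence
\begin{equation}\label{ozeta}
o(C)\geq2\zeta(C).
\end{equation}
The highest root of a simple ideal not contained in $\mathfrak{m}$ also lies outside
$\mathfrak{m}$. So equality in \eqref{ozeta} forces $C$ to be the set of regular
semisimple elements of a (possibly empty) sum of ideals isomorphic to $\mathfrak{sl}_2$.

\subsection{}\label{4-3}
We first treat $M$.
\begin{lem}
The scheme $M$ is reduced and irreducible.
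\end{lem}
\begin{proof}
Consider the pairs $(g,\xi)\in\GG^E\times\fg^V$ with $\xi\neq0$ and
$\xi_{s(e)}=\Ad(g_e)\xi_{t(e)}$ for all $e$. As $\Gamma$ is connected, all $\xi_v$ lie in
one orbit, contained in a class $C\neq\{0\}$. The pairs belonging to $C$ form a set of
dimension
\[
\zeta(C)+\#V\,o(C)+\#E\,(\dim\fg-o(C))\leq\delta+\zeta(C)-o(C)<\delta.
\]
So for $j>0$, the points of $\GG^E$ whose stabiliser in $\fk$ has dimension $j$ form a
set of dimension less than $\delta-j$. The fibre of $M$ over such a point has dimension
$\delta-\kappa+j$. This part of $M$ thus has dimension less than $2\delta-\kappa$.

Over the open set where $j=0$, the scheme $M$ is a vector bundle of total dimension
$2\delta-\kappa$. Every component of $M$ has at least this dimension, since $M$ is
defined by $\kappa$ equations. Hence $M$ is an irreducible and generically reduced
complete intersection, and so it is reduced.
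\end{proof}

\subsection{}\label{4-4}
Let $X$ be the variety of Borel subalgebras of $\fl$, of dimension $\delta-\ell$. Put
\[
X_j:=\{\fb\in X\,|\,\dim(\fk\cap\fb)=j\}.
\]
Call a simple ideal $\fs$ of $\fg^V$ {\it exceptional} if $\fs\simeq\mathfrak{sl}_2$,
$\fs\subseteq\fk$, and $\fs$ belongs to a trivalent vertex. A point of $X$ assigns a
Borel subalgebra of $\fg$ to each half-edge, so it gives three Borel subalgebras of each
exceptional ideal. Let $X'\subseteq X$ be the open set where these three are distinct,
for every exceptional ideal.

\begin{lem}
For $j>0$ we have $\dim X_j\leq\dim X-j$ and $\dim(X_j\cap X')<\dim X-j$.
\end{lem}
\begin{proof}
Let $C=\prod_vC_v\subseteq\fg^V$ be a product of decomposition classes, not all zero. By
\S\ref{4-2}(ii), the pairs $(\fb,\xi)$ with $\xi\in C\cap\fk\cap\fb$ form a set of
dimension at most
\[
\dim(C\cap\fk)+\dim X-\tfrac12\sum_vk_v\,o(C_v).
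\]
This is at most $\dim X$, because $k_v\geq3$ and $\dim C\leq\frac32\sum_vo(C_v)$ by
\eqref{ozeta}.

Equality requires that $C\cap\fk$ is dense in $C$, that $o(C_v)=2\zeta(C_v)$ for all $v$,
and that $k_v=3$ whenever $C_v\neq\{0\}$. Then $C$ is the set of regular semisimple
elements of a nonzero sum of exceptional ideals. No element of such a $C$ lies in a
member of $X'$, since three distinct Borel subalgebras of $\mathfrak{sl}_2$ intersect in
zero.

So the pairs $(\fb,\xi)$ with $0\neq\xi\in\fk\cap\fb$ form a set of dimension at most
$\dim X$, and its part over $X'$ has smaller dimension than $X$. Its fibres over $X_j$
have dimension $j$.
\end{proof}

\subsection{}\label{4-5}
For $\tau$ in the abstract Cartan algebra $\fb/[\fb,\fb]$ of $\fl$, put
\[
\widetilde N_\tau:=\{(\fb,w)\in X\times\fk^\perp\,|\,w\in\fb,\
w\equiv\tau \textup{ mod } [\fb,\fb]\}.
\]
Its fibre over $\fb\in X_j$ is empty or a translate of $(\fb+\fk)^\perp$, which has
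dimension $\dim X-\kappa+j$. Lemma \ref{4-4} gives
\begin{equation}\label{Ntau}
\dim\widetilde N_\tau\leq2\dim X-\kappa.
\end{equation}

\begin{prop}\hfill
\begin{enumerate}
\item[\textup{(a)}] The scheme $N$ is reduced and irreducible, $p(M)$ contains the dense
open set $N_{\textup{reg}}$, and $q$ is faithfully flat.
\item[\textup{(b)}] A regular function on $M$ which is constant on the fibres of $p$ over
$N_{\textup{reg}}$ is the pullback of a unique regular function on $N$.
\end{enumerate}
\end{prop}
\begin{proof}
For $\gamma\in\fc^E$, the pairs $(\fb,w)$ with $w\in\fb\cap q^{-1}(\gamma)$ form a finite
union of sets $\widetilde N_\tau$. By \eqref{Ntau},
$\dim q^{-1}(\gamma)\leq2\dim X-\kappa$. Hence $\dim N\leq2\delta-\ell-\kappa$. Since $N$
contains $0$ and is defined in $\fl$ by $\ell+\kappa$ equations, it is a complete
intersection of this dimension, and in particular Cohen-Macaulay. The bound on the fibres
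then shows that $q$ is flat. Its image is open, stable under scaling and contains $0$, so
$q$ is surjective.

By \S\ref{4-2}(ii), a nonregular $w$ lies in a positive dimensional family of Borel
subalgebras. So the nonregular part of $q^{-1}(\gamma)$ has dimension at most
$2\dim X-\kappa-1$. It is empty unless $\gamma$ lies on the discriminant hypersurface.
Therefore $N\setminus N_{\textup{reg}}$ has codimension at least two in $N$.

By \S\ref{4-2}(i), the regular $w\in\fl$ with $\chi(-x_e)=\chi(y_e)$ for all $e$ form a
smooth scheme of dimension $2\delta-\ell$. The regular part of $T^*\GG^E$ maps onto it
with differential of rank $2\delta-\ell$. By base change, $p$ is smooth and surjective
over $N_{\textup{reg}}$. Lemma \ref{4-3} now shows that $N_{\textup{reg}}$ is reduced and
irreducible. Since $N$ is Cohen-Macaulay, the same holds for $N$. This proves (a).

A function as in (b) has equal pullbacks to the fibre product of
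$p^{-1}(N_{\textup{reg}})$ with itself over $N_{\textup{reg}}$, because this scheme is
reduced. By faithfully flat descent it comes from $N_{\textup{reg}}$. It extends to $N$,
since $N$ is Cohen-Macaulay and the complement has codimension at least two. The pullback
of the extension agrees with the given function on a dense open subset of $M$, hence
everywhere.
\end{proof}

\subsection{}\label{4-6}
We thus have inclusions of domains $\C[\fc^E]\subseteq\C[N]\subseteq\C[M]$.
\begin{prop}
An element of $\C[N]$ which is algebraic over $\C[\fc^E]$ lies in $\C[\fc^E]$.
\end{prop}
\begin{proof}
We first show that $q^{-1}(\gamma)$ is irreducible for generic $\gamma$. Choose
$\tau=(-\tau_e,\tau_e)_{e\in E}$ with $\chi(\tau_e)=\gamma_e$. The $\tau_e$ are regular, so
$\widetilde N_\tau$ maps onto $q^{-1}(\gamma)$.

Let $\fs$ be an exceptional ideal, with simple root $\alpha$. Let $e_1,e_2,e_3$ be the
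edges of the three half-edges at its vertex. At least one edge occurs only once in this
list. So for generic $\gamma$ all the sums
\[
\pm\alpha(\tau_{e_1})\pm\alpha(\tau_{e_2})\pm\alpha(\tau_{e_3})
\]
are nonzero. Suppose that $(\fb,w)\in\widetilde N_\tau$ and that two of the three Borel
subalgebras of $\fs$ coincide. Then all three contain a common semisimple element
$\xi\neq0$, and $(\xi,w)$ is a nonzero multiple of one of these sums. This contradicts
$w\perp\fk$. Hence $\widetilde N_\tau$ lies over $X'$.

The set $\widetilde N_\tau$ is defined by $\kappa$ equations in a smooth variety of
dimension $2\dim X$, so its components have dimension at least $2\dim X-\kappa$. By Lemma
\ref{4-4} its part over $X_j$ has smaller dimension for $j>0$. Its part over the open set
$X_0$ is an affine bundle. So $\widetilde N_\tau$ is irreducible, and so is
$q^{-1}(\gamma)$.

Now let $h\in\C[N]$ be algebraic over $\C[\fc^E]$. On a generic fibre it takes finitely
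many values, so it is constant there. The closure of the image of $(q,h)$ is then
birational to $\fc^E$, and $h=P_1/P_2$ with $P_i\in\C[\fc^E]$. By faithful flatness,
$P_1\in P_2\C[N]\cap\C[\fc^E]=P_2\C[\fc^E]$.
\end{proof}

\subsection{}\label{4-7}
Put $\K_Z:=\K\cap Z(G)^V$. We need one point of $N$ with smallest possible stabiliser.
\begin{lem}
There is a point $w_0\in N_{\textup{reg}}$ with the following property. For each finite
dimensional continuous $\K$-module $F$, every vector in $F^{\K_Z}$ is the value at $w_0$
of a $\K$-equivariant polynomial map $\fl\to F$.
\end{lem}
\begin{proof}
Take a principal subalgebra $\mathfrak{su}(2)\simeq\mathbb{R}^3$ of the real Lie algebra
of $G$. Its unit vectors are regular and mutually conjugate. Its centraliser in $G$ is
$Z(G)$, since its complexification contains a regular element of a Cartan subalgebra and
a sum of root vectors over all simple roots.

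Attach to the half-edges at $v$ the vertices of a regular $k_v$-gon inscribed in a great
circle of the unit sphere. These vectors sum to zero and generate $\mathfrak{su}(2)$. This
defines a real point $w_0\in N_{\textup{reg}}$ with stabiliser $\K_Z$. A vector in
$F^{\K_Z}$ gives an equivariant continuous map on the compact orbit $\K\cdot w_0$.
Approximate it by polynomials and average. The values at $w_0$ thus form a dense subspace
of $F^{\K_Z}$, which is the whole space.
\end{proof}

\section{Examples of quantum spin systems}\label{5}
In this section we apply the two theorems and show that Theorem \ref{1-4}(c) is sharp.
Nothing here is used in Section \ref{6}.

\subsection{}\label{5-1}
The periodic spin Calogero-Moser chain corresponds to an oriented cycle with $\K=G^V$
\cite[\S 5.12]{RS}. The orbit space is the space of conjugacy classes of $G$, and
$\Lambda_0$ consists of the weights $(\lambda,\ldots,\lambda)$. So $d=r=\rk G$, and
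\[
\GK I=\GK J=\rk G,\qquad \GK A=2\rk G.
\]
For the open chain of a symmetric pair \cite[\S 5.13]{RS}, the Cartan decomposition and
the Cartan-Helgason theorem show that $d=r$ is the rank of the symmetric space. The spin
space is finite dimensional, and it does not contribute to these numbers.

\subsection{}\label{5-2}
For the full gauge group we can decide integrability.
\begin{cor}
In the setting of Theorem \ref{1-5}, let $\K=G^V$ and let $\sigma$ be irreducible. Then
\[
\GK I=\#E\,\rk G,\qquad \GK J=2(\#E-\#V)\dim G-\#E\,\rk G.
\]
The system is integrable if and only if $\fg$ is a sum of copies of $\mathfrak{sl}_2$, the
graph is trivalent, and $\sigma$ is trivial.
\end{cor}
\begin{proof}
Theorem \ref{1-5}(a) gives $r=\#E\,\rk G$. Generic stabilisers are finite by the proof of
Lemma \ref{4-3}, so $d=(\#E-\#V)\dim G$. The formulas follow from Theorem \ref{1-4}(b).

If $I=J$, then $d=r$. Since $\#E-\#V\geq\#E/3$ and $\dim G\geq3\rk G$, this means that
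$\Gamma$ is trivalent and $\fg$ is a sum of copies of $\mathfrak{sl}_2$. Assume this. By
\cite[Thm. 4.15]{RS}, $\cH_\lambda$ is the tensor product over the vertices of the spaces
of invariants in the product of the three adjacent edge representations and the local spin
representation. If $\sigma$ is trivial, the Clebsch-Gordan rule gives $m_\lambda\leq1$.
Then $J$ is commutative, so $J\subseteq C_A(J)=I$. Otherwise, take $\lambda\in\Lambda$ and
increase all its $\mathfrak{sl}_2$-highest weights by the same large even integer. The
same rule gives an eigenspace of dimension $\dim S>1$, and $J$ is noncommutative by
Theorem \ref{1-4}(a).
\end{proof}

\subsection{}\label{5-3}
Let $\Gamma$ be one edge with two vertices. Take $G=\textup{SU}(3)$,
$\K=\{1\}\times\textup{SU}(2)$ and $\sigma$ trivial. Then $\cH$ is the space of polynomial
functions on the sphere $S^5$. Each $F_\lambda$ contains exactly one line of
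$\textup{SU}(2)$-fixed vectors, so $\Lambda=P^+$ and $I=\cZ$.

The left invariant vector field $\textup{diag}(1,1,-2)$ lies in $J$. It acts on
$\cH_\lambda$ by a fixed nonzero multiple of $\lambda_1-\lambda_2$, where
$\lambda_1,\lambda_2$ are the coordinates with respect to the fundamental weights. So it
lies in $C_A(J)$. This function is not invariant under the shifted Weyl group action.
Hence $C_A(J)$ is not even contained in the field of fractions of $I$.

\subsection{}\label{5-4}
Keep the graph and the trivial spin, and take $G=G_2$ and $\K=\{1\}\times\textup{SU}(3)$.
Now $\cH$ is the space of polynomial functions on $S^6$. The $G$-invariant differential
operators on $S^6$ are the polynomials in the Laplacian $\Delta$, because $G$ is transitive
on the unit tangent bundle. So $I=\C[\Delta]$, and $J$ is the image of $U(\fg)$ under the
left action.

Let $F$ be the seven dimensional irreducible $G$-module. The rotation fields
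$\mathfrak{so}_7=\fg\oplus F$ are combinations of the fields in $\fg$ with polynomial
coefficients, and they commute with $\Delta$. So they lie in $C_A(I)$.

By Kostant's theorem \cite{Ko}, the polynomial covariants $\fg\to F$ form a free module
over the invariants, whose rank is the dimension of the zero weight space of $F$. This
rank is one. Consider the cubic covariant $x\mapsto x\wedge x\wedge x\in\bigwedge^6F\simeq F$.
The space $\mathfrak{sl}_3^\perp\subset\fg$ contains a conjugate of the coroot of a short
root, whose eigenvalues on $F$ are $\pm2,\pm1,\pm1,0$. So the cubic covariant is nonzero
on $\mathfrak{sl}_3^\perp$, the cotangent space of $S^6$ at the base point. It generates
the module, since there are no covariants of degree at most one and no linear invariants.

It follows that $\Hom_G(F,J)$ is generated over $\C[\Delta]$ by a map whose nonzero values
are operators of order exactly three on $S^6$. The vector fields in $F$ therefore do not
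lie in $J$, and $C_A(I)\neq J$.

\section{Superintegrability and centraliser algebras}\label{6}
In this section we prove Theorem \ref{1-4} (\S\ref{6-1}--\S\ref{6-3}) and Theorem
\ref{1-5} (\S\ref{6-4}--\S\ref{6-7}). The conventions of \S\ref{3-1} remain in force.

\subsection{}\label{6-1}
Let $J_n\subseteq J$ be the image of $U_n(\fl)^\K$.
\begin{proof}[Proof of Theorem \ref{1-4}\textup{(a)}]
Taking invariants in Proposition \ref{2-3} gives a surjection
\[
U_{2cn}(\fl)^\K\longrightarrow\bigoplus_{|\lambda|\leq n}\End_\K(\cR^\lambda).
\]
The algebra $\End_\K(\cR^\lambda)$ is the product of the endomorphism algebras of the
multiplicity spaces of the $\K$-module $\cR^\lambda$. For irreducible $S$, the space
$\cH_\lambda=\Hom_\K(S^*,\cR^\lambda)$ is zero or one of these. So $J_{2cn}$ maps onto
$\bigoplus_{|\lambda|\leq n}\End(\cH_\lambda)$.
\end{proof}

\subsection{}\label{6-2}
Let $A_n\subseteq A$ be the image of $\cD^\K\cap\cR_nU_n(\fg^E)$. These finite dimensional
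spaces exhaust $A$. They satisfy $A_mA_n\subseteq A_{m+n}$, since invariant vector fields
preserve $\cR_n$.
\begin{proof}[Proof of Theorem \ref{1-4}\textup{(b)}]
By \eqref{support} the Zariski closure of $\Lambda$ in $\fh^*$ is a finite union of affine
subspaces of dimension $r$. Its coordinate ring is a finite extension of $I=\cZ_\Lambda$.
So $\GK I=r$.

We next prove the upper bounds. Choose $j$ such that the algebra $\cR^\K$ has generators
in $\cR_j$, and the $\cR^\K$-module $\cH$ has generators in $\cH_{\leq j}$. Let
$a\in A_n$. The vanishing of its $(n+1)$-fold commutators expresses
$a(\varphi_0\cdots\varphi_nf)$, for $\varphi_i\in\cR^\K$ and $f\in\cH$, through the values
of $a$ on shorter products. So $a$ is determined by its restriction to
$\cH_{\leq(n+1)j}$, which it maps into $\cH_{\leq(n+1)j+n}$. Lemma \ref{3-2} and
Proposition \ref{3-4} give
\[
\dim A_n\lesssim n^{2d},\qquad
\dim\bigl(A_n\cap C_A(I)\bigr)\leq\sum_{|\lambda|\leq(n+1)j}m_\lambda^2\lesssim n^{2d-r}.
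\]
Hence $\GK A\leq2d$ and $\GK J\leq\GK C_A(I)\leq2d-r$.

For the lower bound on $J$ we may take $S$ irreducible, since $J$ maps onto the algebra of
integrals of each $S_i$. The graded algebra $\gr(U(\fl)^\K)=\C[\fl^*]^\K$ is finitely
generated. So there is a finite dimensional subspace $Y\subseteq J$ containing $1$ with
$J_n\subseteq Y^n$ for all $n$. By \S\ref{6-1} and Proposition \ref{3-4},
\[
\dim Y^{2cn}\geq\sum_{|\lambda|\leq n}m_\lambda^2\gtrsim n^{2d-r}.
\]

For the lower bound on $A$, let $\xi_i\in\cD^\K$ be the gradient of the function $b_i$ of
\S\ref{3-2} for a biinvariant metric. It suffices to show that the ordered monomials
$b^\alpha\xi^\beta$ ($\alpha,\beta\in\mathbb{Z}_{\geq0}^d$) are linearly independent in
$A$. Suppose that $\sum_{|\beta|\leq n}P_\beta(b)\xi^\beta$ kills $\cH$. Take its $n$-fold
commutator with $\varphi=\sum_jt_jb_j$. Since $\cH$ is a nonzero torsion-free
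$\cR^\K$-module, we obtain
\[
\sum_{|\beta|=n}P_\beta(b)\prod_i(\xi_i\varphi)^{\beta_i}=0\qquad
\textup{for all } t\in\C^d.
\]
On the nonempty open set where the $db_i$ are independent, the Gram matrix $(\xi_ib_j)$ is
invertible. So $P_\beta(b)$ vanishes there for $|\beta|=n$, and $P_\beta=0$. Descending
induction on $n$ finishes the proof.
\end{proof}
The upper bound also gives $\dim J_n\lesssim n^{2d-r}$. Comparing with Proposition
\ref{3-4}, we see that for $d>0$ the order in Theorem \ref{1-4}(a) has to grow at least
linearly in $n$.

\subsection{}\label{6-3}
We turn to the centralisers for arbitrary graphs.
\begin{proof}[Proof of Theorem \ref{1-4}\textup{(c)}]
Let $a\in C_A(I)$ be the image of $D\in\cD^\K$, of order at most $n$. Since $a$ preserves
$\cH_\lambda$, it acts there as $D_\lambda$. Apply Proposition \ref{2-4} to $D$ and
$\Lambda$. The $D_\lambda$ are $\K$-invariant, so we may replace $u$ by its average over
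$\K$. This gives $za\in J$ with $z$ a non-zero-divisor of $I$.

Suppose next that $za=0$ for some non-zero-divisor $z\in I$, and let $\lambda\in\Lambda$.
The image of $\lambda+\C\Lambda_0$ in $\textup{Spec}\,I$ is closed and irreducible of
dimension $r$, so it is a component. Hence $z$ does not vanish on it identically, and there
is $\mu\in\Lambda_0$ with $z(\lambda+j\mu)\neq0$ for $1\leq j\leq n+1$. Then $a$ kills these
spaces $\cH_{\lambda+j\mu}$. Take $0\neq b\in(\cR^\mu)^\K$ and $f\in\cH_\lambda$. Lemma
\ref{3-5} reduces to $b*\cdots*b*af=0$, whence $af=0$. So $a=0$.

Finally consider $C_A(J)$. It embeds in the product of the corresponding algebras for the
$S_i$, so we may take $S$ irreducible. An element $a\in C_A(J)$ of order at most $n$ acts
on $\cH_\lambda$ ($\lambda\in\Lambda$) by a scalar $a(\lambda)$, by part (a). For
$b\in(\cR^\mu)^\K$ and $f\in\cH_\lambda$ we have
\[
a(b*f)-b*af=\bigl(a(\lambda+\mu)-a(\lambda)\bigr)\,b*f.
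\]
By Lemma \ref{3-5}, all $(n+1)$-fold differences of the function $\mu\mapsto a(\nu_i+\mu)$
on $\Lambda_0$ vanish.

Such a function is a polynomial. Indeed, these functions form the dual of
$\C[\Lambda_0]/\mathfrak{a}^{n+1}$, where $\mathfrak{a}$ is the augmentation ideal of the
monoid algebra. Inverting $\Lambda_0$ does not change this local algebra, so it has
dimension $\binom{n+r}{r}$. This is also the dimension of the subspace of polynomials of
degree at most $n$.

By \eqref{support}, $C_A(J)$ is thus a $\cZ$-submodule of the direct sum of the coordinate
rings of the affine spaces $\nu_i+\C\Lambda_0$. This sum is a finitely generated module
over the noetherian ring $\cZ$.
\end{proof}

\subsection{}\label{6-4}
In \S\ref{6-4}--\S\ref{6-7} we assume the hypotheses of Theorem \ref{1-5}. Let
$\cS\subseteq\End(S)$ be the image of $U(\fk)$. It is a semisimple algebra, stable under
conjugation by $\K$. For $D\in\cD\otimes\End(S)$ of order at most $n$, we write $\gr_nD$
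for its symbol of degree $n$, an $\End(S)$-valued function on $T^*\GG^E$. Operators of
order at most $-1$ are zero.

\begin{lem}\hfill
\begin{enumerate}
\item[\textup{(a)}] The images of $(\cD\otimes\cS)^\K$ and $(\cU\otimes\cS)^\K$ in
$\End(\cH)$ are $A$ and $J$.
\item[\textup{(b)}] If $D\in\cD\otimes\End(S)$ has order at most $n$ and kills $\cH$, then
$\gr_nD$ vanishes on $M$.
\item[\textup{(c)}] If $D\in(\cD\otimes\cS)^\K$ has order at most $n$ and $\gr_nD$ vanishes
on $M$, then $D$ agrees on $\cH$ with an element of $(\cD\otimes\cS)^\K$ of order at most
$n-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $\xi\in\fk$ the operator $\xi\otimes1+1\otimes d\sigma(\xi)$ kills $\cH$. So each
$1\otimes B$ with $B\in\cS$ agrees on $\cH$ with $u_B\otimes1$ for some $u_B\in\cU$. An
invariant element $\sum_iD_i\otimes B_i$ then agrees on $\cH$ with $\sum_iD_iu_{B_i}$, and
hence with the average of this operator over $\K$.

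(b) The group $G$ is topologically generated by two elements \cite{Ku}. Put these on two
edges outside a spanning tree, and put $1$ on all other edges. The stabiliser in $\K$ of
this connection consists of the constant central gauge transformations in $\K$, so it is
the kernel $\K_0$ of the action. By the slice theorem, all points $g$ of some nonempty open
set $\Omega\subseteq G^E$ have stabiliser $\K_0$.

The group $\K_0$ acts trivially on $S=S'$. So for $g\in\Omega$ each vector of $S$ is the
value at $g$ of a smooth equivariant function. By approximation and averaging, it is also
the value of an element of $\cH$. For $\varphi\in\cR^\K$, the $n$-fold commutator of $D$
with $\varphi$ is multiplication by $n!\,(\gr_nD)(d\varphi)$, and it kills $\cH$. By
\S\ref{3-2}, $\gr_nD$ therefore vanishes on the fibres of $M$ over $\Omega$. As $\Omega$ is
Zariski dense in $\GG^E$, these fibres are Zariski dense in $M$, by Lemma \ref{4-3} and its
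proof.

(c) Let $\{\xi_i\}$ be a basis of $\fk$. Since $M$ is reduced, there are
$D_i\in\cD\otimes\cS$ of order at most $n-1$ with
$\gr_nD=\sum_i(\gr_{n-1}D_i)(\gr_1\xi_i)$. Then
\[
D-\sum_iD_i\bigl(\xi_i\otimes1+1\otimes d\sigma(\xi_i)\bigr)
\]
has order at most $n-1$ and agrees with $D$ on $\cH$. Take its average over $\K$.
\end{proof}

\subsection{}\label{6-5}
The symbols of elements of $\cZ$ are the pullbacks along $q\circ p$ of the homogeneous
elements of $\C[\fc^E]$.
\begin{proof}[Proof of Theorem \ref{1-5}\textup{(a)}]
Since $q\circ p$ is dominant, Lemma \ref{6-4}(b) shows that $\cZ\to I$ is injective.

Let $a\in C_A(I)$ be the image of $D\in(\cD\otimes\cS)^\K$, of order at most $n$. We prove
$a\in J$ by induction on $n$. Translations by the finite group $Z(G)^E$ commute with $\K$
and act on each $\cH_\lambda$ by scalars. So they commute with $a$, and after averaging we
may assume that they commute with $D$. Let $h$ be the restriction of $\gr_nD$ to $M$.

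Let $z\in\cZ$ have order $j$ and symbol $P(y)$. The operator $[z,D]$ has order at most
$n+j-1$ and kills $\cH$. By Lemma \ref{6-4}(b), the Poisson bracket $\{P,\gr_nD\}$ vanishes
on $M$. So $h$ is invariant under the Hamiltonian flow
$(g,w)\mapsto(g\exp(t\nabla P(y)),w)$, which preserves $M$.

The fibre of $p$ over $w\in N_{\textup{reg}}$ is a coset of the centraliser of
$y=(y_e)_{e\in E}$ in $\GG^E$. By \S\ref{4-2}(i), these flows together with $Z(G)^E$ act
transitively on it. Proposition \ref{4-5}(b) now shows that
\begin{equation}\label{descent}
h\in(\C[N]\otimes\cS)^\K.
\end{equation}
Lift $h$ to an equivariant polynomial map $\fl\to\cS$, homogeneous of degree $n$. Its
symmetrisation is an element $u\in(\cU\otimes\cS)^\K$ for which $\gr_n(D-u)$ vanishes on
$M$. By Lemma \ref{6-4}(a), $u$ acts as an element of $J$. By Lemma \ref{6-4}(c), the
induction hypothesis applies to $D-u$.
\end{proof}
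For trivial $\sigma$ the argument identifies the associated graded algebras of
$I\subseteq J\subseteq A$, for the filtration by order, with
\[
\C[\fc^E]\subseteq\C[N]^\K\subseteq\C[M]^\K.
\]
So the quantum system is a filtered quantisation of this chain of Poisson algebras,
cf.\ \cite[\S 2.8]{RS}.

\subsection{}\label{6-6}
Now let $\sigma$ be irreducible.
\begin{proof}[Proof of Theorem \ref{1-5}\textup{(b)}]
Let $a\in C_A(J)$, and take $D$, $n$ and $h$ as in \S\ref{6-5}, so that \eqref{descent}
holds. We prove $a\in I$ by induction on $n$.

For $u\in(\cU\otimes\cS)^\K$ the operator $[D,u]$ kills $\cH$. By Lemma \ref{6-4}(b), $h$
commutes on $N$ with every equivariant polynomial map $\fl\to\cS$. The group $\K_Z$ acts
trivially on $\cS$. By Lemma \ref{4-7} the values of these maps span $\cS$ at $w_0$, and
hence on a dense open subset of $N$. So $h$ takes values in the centre of $\cS$. Write
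$h=\sum_ih_i\varepsilon_i$ with $h_i\in\C[N]$, where the $\varepsilon_i$ are the minimal
central idempotents of $\cS$.

By Theorem \ref{1-4}(c), some operator $\sum_{j=0}^kz_jD^j$ with $z_j\in\cZ$ and $z_k=1$
kills $\cH$. Let $n_j$ be the order of $z_j$, and let $n'$ be the maximum of $n_j+jn$ over
the nonzero $z_j$. Lemma \ref{6-4}(b) in degree $n'$ gives
\[
\sum_{j:\ n_j+jn=n'}(\gr_{n_j}z_j)\,h_i^j=0.
\]
So each $h_i$ is algebraic over $\C[\fc^E]$, and $h_i\in\C[\fc^E]$ by Proposition
\ref{4-6}. In particular $h_i$ is $\K$-invariant. Since $\sigma$ is irreducible, $\K$
permutes the $\varepsilon_i$ transitively, so all $h_i$ are equal. Thus $h$ is the symbol of
some $z\in\cZ$. By Lemma \ref{6-4}(c), the induction hypothesis applies to $a-z$.

The centre of $A$ is therefore contained in $I$. If $z\in I$ commutes with $\cR^\K$, then
$z(\lambda+\mu)=z(\lambda)$ for $\lambda\in\Lambda$ and $\mu\in\Lambda_0$, by \S\ref{3-3}.
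Since $r=\GK I=\dim\fh$, the monoid $\Lambda_0$ is Zariski dense in $\fh^*$. So $z$ is
constant.
\end{proof}

\subsection{}\label{6-7}
It remains to treat reducible spin representations.
\begin{proof}[Proof of Theorem \ref{1-5}\textup{(c)}]
The group $\K_Z$ acts on each $\cR^\lambda$ by a character. If its characters on the $S_i$
are distinct, then each $\cH_\lambda$ lies in a single summand $\cH(S_i)$. The system is
then superintegrable by Theorem \ref{1-4}(a).

Suppose instead that $S_1$ and $S_2$ have the same character. By Lemma \ref{4-7} there is a
homogeneous equivariant polynomial map $\fl\to\Hom(S_1,S_2)\subseteq\End(S)$ which is
nonzero at $w_0\in p(M)$. Let $u\in(\cU\otimes\Hom(S_1,S_2))^\K$ be its symmetrisation. By
Lemma \ref{6-4}(b), $u$ does not kill $\cH$. It maps $\cH(S_1)_\lambda$ to
$\cH(S_2)_\lambda$ and kills the other summands. So for some $\lambda$ both of these
$J$-stable spaces are nonzero, and $\cH_\lambda$ is reducible.
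\end{proof}

\subsection{}\label{6-8}
We end with the spin Calogero-Moser system of \cite{Re}, which Theorem \ref{1-5} does not
cover.
\begin{prop}
Let $\Gamma$ be a single loop, let $G$ be semisimple and $\K=G$, and let $\sigma$ be
irreducible. Then $C_A(J)=I$ and the centre of $A$ is $\C$.
\end{prop}
\begin{proof}
Here $\Lambda_0=P^+$, so the sets $\nu_i+\Lambda_0$ have Zariski dense intersection. Let
$a\in C_A(J)$. By \S\ref{6-3} its eigenvalues are given by a single polynomial $a(\lambda)$,
and $za$ is the image of some $u\in U(\fl)^G$ with $0\neq z\in\cZ$.

Let $S[0]$ be the zero weight space of $S$. By Kostant's theorem \cite{Ko},
$(U(\fg)\otimes S)^G$ is a free $\cZ$-module of rank $\dim S[0]$. The algebra $U(\fl)^G$
acts $\cZ$-linearly on it by left and right multiplication. The map
$U(\fg)\to\End(F_\lambda)\simeq\cR^\lambda$ induces a $U(\fl)^G$-linear surjection onto
$\cH_\lambda$. For $\lambda$ far from the walls we have
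$m_\lambda=\dim\Hom_G(F_\lambda,F_\lambda\otimes S)=\dim S[0]$, so a $\cZ$-basis maps to a
basis of $\cH_\lambda$.

At these $\lambda$, each diagonal entry of the matrix of $u$ takes the value
$z(\lambda)a(\lambda)$. Hence the polynomial $za$ lies in $\cZ$. So $a$ is invariant under
the shifted Weyl group action, and $a\in I$. The centre of $A$ is determined as in
\S\ref{6-6}.
\end{proof}

\end{document}
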